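\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\cL}{\mathcal L}\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}\newcommand{\cW}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\p}[1]{(\ref{#1})}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Generalized action and backgrounds of arbitrary spin\\
for N=1 superparticle.}

\vspace{1cm}
{\bf Abstract}
\end{center}

The couplings of the massless N=1 superparticle in D=3,4,6 and 10 which are polynomial in the momentum and preserve all its gauge symmetries are classified for backgrounds of every spin $s$. Off the light cone the spin $s$ background has superspin $s-(D-2)/4$. The only exception is the D=10 Maxwell field, which vanishes there. The component fields are found for all $s$, and they obey differential equations only for D=10, $s=1,2$. In ten dimensions this gives a finite off-shell gauge multiplet for each $s\ge3$. For $s\ge4$ the general coupling is expressed in closed form through an unconstrained prepotential.

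It is proved that every linear coupling extends to all orders in the background, as a formal power series, with no loss of $\kappa$-symmetry.

\section{Introduction.}

The generalized action principle \cite{bsv} was applied to the N=1 superparticle in D=3,4,6,10 by Bandos and Nurmagambetov \cite{bn}. They coupled the particle to an Abelian gauge superfield and showed that its gauge symmetries survive when the background obeys the standard superspace constraint. The relation between $\kappa$-symmetry and the constraints of super-Yang--Mills theory and supergravity goes back to \cite{witten} (see \cite{st} for a review). These results concern backgrounds of spin one and two.

For the bosonic particle all spins are understood. The linear couplings were given in \cite{dwf}. Segal \cite{segal} identified the general background of a massless particle with a tower of conformal higher-spin fields, and the same linear fields arise from the Penrose transform on the space of light rays \cite{amb}.

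In superspace several parts of this picture are known. Howe and Lindstr\"om \cite{hl} described the conserved charges of the superparticle of any degree in the momentum. Conformal higher-spin multiplets in D=3,4 were constructed by superfield methods \cite{kmt}. The spin two multiplet was obtained in every dimension from deformations of superspace in \cite{hrsw}, and in D=10 the $128+128$ multiplet has long been known \cite{ten}. To our knowledge, the couplings of the superparticle to spins $s>2$ have not been classified, and their consistency beyond the linear order has not been established. Ten dimensions is the main case of interest. There is no superconformal algebra to serve as a guide, and $\kappa$-symmetry puts already the Maxwell field on shell.

In this paper the problem is solved for all spins in the four dimensions. The results are as follows.
\begin{itemize}
\item[1)] The linear couplings of spin $s$ are described by a finite list of component gauge fields. These are unconstrained, except for D=10, $s=1,2$ (subsection 3.2).
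\item[2)] At any momentum off the light cone they form the multiplet of superspin $s-(D-2)/4$, and they vanish only for D=10, $s=1$ (subsection 3.3).
\item[3)] For $s\ge(D-2)/2$ every coupling comes from an unconstrained prepotential (subsection 3.4).
\item[4)] Every linear coupling extends to all orders. The extension is local in the unconstrained fields for D=3,4,6, and for D=10 when only spins $s\ge3$ are present (subsection 3.5).
\end{itemize}
The restriction on the background found in \cite{bn} is the case $s=1$.

Several tools are borrowed. The passage from superfields to components through zero mode cohomology and Bott's theorem is that of the pure spinor formalism \cite{pure}, used here on the quadric of light-like directions. The analytical basis is due to Sokatchev \cite{sok} and was employed in \cite{bn}. Solving constraints by a product of spinor derivatives is a device of harmonic superspace \cite{gios}. The obstruction theory for closed two-forms of constant rank is known in the smooth setting \cite{sz}. Here it has to be carried out with polynomial dependence on the momentum.

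\underline{Notations}: $n=D-2$. The indices $m$ and $\mu$ are target vector and spinor indices, and $q,p=1,\dots,n$. $V$ is the complexified minimal spinor space, $\dim V=2n$. $G$ is the complexified spin group, times the R-symmetry group $SL(2)$ for D=6. Fields are smooth on a convex open region of space-time and take values in an auxiliary Grassmann algebra.

\section{Free superparticle in diverse dimensions.}

\subsection{The generalized action and the null cone.}

The action of \cite{bn} is
\begin{equation}\label{act}
S=\int_{\mathcal M^1}\cL_0,\qquad \cL_0=\rho^{++}E^{--}=P_m\Pi^m,\qquad
\Pi^m=dX^m-i\,d\Theta\Gamma^m\Theta ,
\end{equation}
where $P_m=\rho^{++}u^{--}_m$. All variables are superfields on the worldline superspace $\Sigma^{(1|n)}$, and $\mathcal M^1$ is an arbitrary bosonic line in it. The only combination of $\rho^{++}$ and the moving frame that is invariant under their gauge group is the light-like vector $P$. So $\cL_0$ is a one-form on the space $\cN$ with coordinates $(X,\Theta,P)$, where $P^2=0$, $P\ne0$.

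All dependence on $P$ below is holomorphic, and we let $P$ range over the complex cone. Its lines form a smooth projective quadric $Q$ of dimension $n$. For a bundle $E$ on $Q$, the sections of $E(k)$ are $E$-valued functions on the cone of degree $k$. In particular, $H^0(Q,\cO(k))$ is the space of traceless symmetric tensors of rank $k$.

The symmetric matrix $P\!\cdot\!\Gamma:V\to V^*$ has rank $n$. Its kernel $\cS$ and image $\cT$ are homogeneous bundles on $Q$, and
\begin{equation}\label{ses}
0\to\cT\to V^*\otimes\cO\to\cS^*\to0 .
\end{equation}
Locally $\cS$ has a basis $v_q^\mu$ of rescaled spinor harmonics, normalized by
\begin{equation}\label{norm}
v_q\Gamma^mv_p=\delta_{qp}P^m .
\end{equation}
They have degree $1/2$ in $P$ and are defined up to $O(n)$. It follows that $(\det\cS)^2\cong\cO(-n)$.

\subsection{Gauge symmetries and worldline forms.}

For any one-form $\cL$ on $\cN$ we have $\delta_\xi\cL=i_\xi d\cL+d(i_\xi\cL)$. Hence the sections of $\ker d\cL$ are gauge symmetries, and the equations of motion say that $\mathcal M^1$ is tangent to this kernel. Since $\mathcal M^1$ is arbitrary, the same holds for the whole of $\Sigma^{(1|n)}$. If the kernel is a subbundle of rank $(1|n)$, it is integrable because $d\cL$ is closed, and its leaves are the worldline superspaces.

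For $\cL_0$ the kernel $K$ is spanned by
\begin{equation}\label{K}
D_0=P^m\partial_m,\qquad D_q=v_q^\mu D_\mu,\qquad D_\mu=\partial_\mu+i(\Gamma^m\Theta)_\mu\partial_m ,
\end{equation}
which obey
\begin{equation}\label{alg}
\{D_q,D_p\}=2i\delta_{qp}D_0,\qquad [D_0,D_q]=0 .
\end{equation}
These generate the $b$-symmetry and the irreducible $\kappa$-symmetry of \cite{bn}.

Differential forms along $K$ are polynomials in the dual basis $e^0$ (anticommuting) and $e^q$ (commuting). The exterior derivative along $K$ is
\begin{equation}\label{dK}
d_K=e^0D_0+e^qD_q-i\,e^qe^q\frac{\partial}{\partial e^0}.
\end{equation}
It does not differentiate $P$. We say that a form has \emph{spin} $s$ if it has degree $s-1$ in $P$, with $e^0$ counted as degree $-1$ and $e^q$ as degree $-1/2$. The $j$-forms of spin $s$ are then the smooth functions of $X$ with values in the finite-dimensional space
\begin{equation}\label{c}
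c^j_s=\Lambda V^*\otimes H^0\big(Q,\ \Sym^j\cS^*(s-1)\ \oplus\ \Sym^{j-1}\cS^*(s)\big).
\end{equation}
Here $\Lambda V^*$ accounts for the dependence on $\Theta$, and the second summand is the coefficient of $e^0$.

For $s\ge1$ the bundles in \p{c} have no higher cohomology. Indeed, they are direct sums of irreducible homogeneous bundles, and by \p{ses} they are generated by global sections. So all their highest weights are dominant, and Bott's theorem (Appendix A) applies.

\subsection{Worldline forms in analytical basis.}

Consider plane waves, replacing $\partial_m$ by a complex vector $p_m$, and put $t=p\cdot P$. Locally on $Q$ choose a complement $W$ of $\cS$ in $V$ and write $\Theta=\theta^qv_q+\Theta'$ with $\Theta'\in W$. The functions of $\Theta'$ make up $\Lambda\cT$. By \p{norm},
$$
D_q=\frac{\partial}{\partial\theta^q}+it\theta^q+i\,v_q(p\!\cdot\!\Gamma)\Theta' .
$$
The last term is removed by conjugation with $e^U$, where $U=i\theta^qv_q(p\!\cdot\!\Gamma)\Theta'$. This is the passage to the analytical basis. If we also use $\tilde e=e^0+ie^q\theta^q$ as a generator in place of $e^0$, we get
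\begin{equation}\label{anal}
e^Ud_Ke^{-U}=e^q\frac{\partial}{\partial\theta^q}+t\,\tilde e .
\end{equation}
The first term is a Koszul differential, whose cohomology is independent of $\theta^q$ and $e^q$.

Hence, locally on $Q$, the complex of worldline forms reduces to the two-term complex
\begin{equation}\label{two}
\Lambda\cT(s-1)\ \xrightarrow{\ t\ }\ \Lambda\cT(s)
\end{equation}
in degrees zero and one.

\section{Coupling to backgrounds of arbitrary spin.}

Consider the generalized action with the Lagrangian form
\begin{equation}\label{L}
\cL=\cL_0+\sum_{r\ge1}\ep^r\cA_r .
\end{equation}
Each $\cA_r$ is a \emph{coupling}, that is, an even one-form
\begin{equation}\label{A}
\cA=\Pi^mA_m+d\Theta^\mu A_\mu+dP_mB^m
\end{equation}
whose coefficients are superfields depending polynomially on $P$. No further ansatz is made, either for the coefficients or for the deformed gauge transformations.

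We call $\cL$ \emph{admissible} if $\ker d\cL$ still has rank $(1|n)$. In detail, let $k_a=(D_0,D_q)$. We require that locally on $\cN$ there exist vector fields $\xi_a=k_a+O(\ep)$ with $i_{\xi_a}d\cL=0$. If only $i_{\xi_a}d\cL=O(\ep^r)$, we call $\cL$ admissible modulo $\ep^r$. This is the requirement of \cite{bn} that the gauge symmetries of the free particle persist.

\subsection{Restrictions at first order.}

Write $\xi_a=k_a+\ep\zeta_a+\dots$. At first order we need $i_{\zeta_a}d\cL_0=-i_{k_a}d\cA_1$. The one-forms $i_\zeta d\cL_0$ are exactly those vanishing on $K$. So the condition is that $d\cA_1$ vanish on $K\times K$.

The restriction of a coupling to $K$ is
$$
a=e^0A_0+e^qA_q,\qquad A_0=P^mA_m,\qquad A_q=v_q^\mu A_\mu ,
$$
and the condition reads $d_Ka=0$, or
\begin{equation}\label{con}
D_qA_p+D_pA_q=2i\delta_{qp}A_0,\qquad D_0A_q=D_qA_0 .
\end{equation}
Different spins decouple in \p{con}. For $s=1$ the coefficients do not depend on $P$, and \p{con} is the constraint $F_{\mu\nu}=0$ of \cite{bn}.

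Every worldline one-form of spin $s\ge1$ is the restriction of a coupling with $B^m=0$. For $A_0$ this is clear. For $A_q$ it follows from \p{ses}, since $H^1(Q,\cT(s-1))=0$ (Appendix A).

A coupling is \emph{trivial} if $a=d_K\Lambda$ with $\Lambda$ polynomial in $P$. In that case $\cA=d\Lambda+i_\xi d\cL_0$, so at first order it is a total derivative plus the effect of a redefinition of the worldline superfields.

Thus, the linear backgrounds of spin $s$, modulo trivial ones, are the first cohomology of $d_K$. Its zeroth cohomology consists of the conserved charges studied in \cite{hl}.

\subsection{Component fields.}

Split $d_K=d_0+d_1$, where
$$
d_0=e^qv_q^\mu\partial_\mu-i\,e^qe^q\frac{\partial}{\partial e^0},\qquad
d_1=(e^0P^m+i\,e^qv_q\Gamma^m\Theta)\,\partial_m .
$$
Assign the dimension $w=1/2$ to $\Theta$ and $e^q$, and $w=1$ to $e^0$. Then $d_0$ preserves $w$, while $d_1$ raises it by one.

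Let $\cH^j_s$ be the cohomology of $d_0$ on $c^j_s$. Choose $G$-equivariant maps $\iota_0:\cH_s\to c_s$, $\pi_0:c_s\to\cH_s$ and $h_0:c^j_s\to c^{j-1}_s$, preserving $w$, such that $\iota_0$ picks representatives, $\pi_0$ sends a cocycle to its class, and
$$
1-\iota_0\pi_0=d_0h_0+h_0d_0,\qquad h_0^2=0,\quad h_0\iota_0=0,\quad\pi_0h_0=0 .
$$
The operators $h_0d_1$ and $d_1h_0$ raise $w$ at fixed $j$, so they are nilpotent. Therefore
\begin{equation}\label{hpl}
\iota=(1+h_0d_1)^{-1}\iota_0,\quad \pi=\pi_0(1+d_1h_0)^{-1},\quad
h=h_0(1+d_1h_0)^{-1},\quad \delta=\pi_0d_1\iota
\end{equation}
are differential operators of finite order with constant coefficients. The homological perturbation lemma \cite{crainic} states that
\begin{equation}\label{hpl2}
\delta^2=0,\quad d_K\iota=\iota\delta,\quad \pi d_K=\delta\pi,\quad\pi\iota=1,\quad
1-\iota\pi=d_Kh+hd_K .
\end{equation}
Consequently every solution of \p{con} is equivalent to $\iota\phi$, where $\phi(X)$ takes values in $\cH^1_s$ and obeys $\delta\phi=0$. It is trivial exactly when $\phi=\delta\lambda$. So $\cH^0_s$ lists the gauge parameters, $\cH^1_s$ the fields and $\cH^2_s$ the equations imposed on them. The part of $\delta$ that maps dimension $w$ to dimension $w'$ has order $w'-w$.

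It remains to find $\cH^j_s$. Put
$$
F^j_k=\bigoplus_{l=0}^nH^j(Q,\Lambda^l\cT(k)).
$$
The forms without $e^0$ are a subcomplex for $d_0$. It consists of the global sections of the Koszul resolution of $\Lambda\cT(s-1)$, whose terms have no higher cohomology. Its cohomology is therefore $F^j_{s-1}$. In the same way the quotient complex has cohomology $F^{j-1}_s$. We get the exact sequence
\begin{equation}\label{les}
\dots\to F^j_{s-1}\to\cH^j_s\to F^{j-1}_s\to F^{j+1}_{s-1}\to\dots
\end{equation}
A class coming from $\Lambda^l\cT(s-1)$ has $w=l/2$, and a class coming from $\Lambda^l\cT(s)$ has $w=1+l/2$.

The spaces $F^j_k$, $k\ge0$, are computed in Appendix A. For D=3,4,6 they vanish when $j>0$. For D=10, in Dynkin labels with $V^*=[0,0,0,0,1]$, the space $F^0_k$ is the sum of
\begin{equation}\label{F0}
\begin{array}{c|l@{\qquad}c|l}
l&&l&\\ \hline
0&[k,0,0,0,0]&5&[k-4,1,0,0,1]\\
1&[k-1,0,0,1,0]&6&[k-4,0,1,0,0]\\
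2&[k-2,0,1,0,0]&7&[k-4,0,0,1,0]\\
3&[k-3,1,0,0,1]&8&[k-4,0,0,0,0]\\
4&[k-4,2,0,0,0]\oplus[k-3,0,0,0,2]&&
\end{array}
\end{equation}
where the entries with a negative label are omitted. The only higher cohomology in D=10 is
\begin{equation}\label{F1}
F^1_1=\mathbf{16}_{\,l=3}\oplus\mathbf{10}_{\,l=4},\qquad
F^1_2=\mathbf{45}_{\,l=4}\oplus\mathbf{16}_{\,l=5},\qquad
F^2_1=\mathbf 1_{\,l=6},
\end{equation}
both spinors being $V^*$.

The only connecting map in \p{les} which could be nonzero is $F^0_2\to F^2_1$ in D=10. It vanishes because $F^0_2$ contains no singlet. So $\cH^j_s\cong F^j_{s-1}\oplus F^{j-1}_s$, and the linear backgrounds are as follows.
\begin{itemize}
\item[1)] For D=3,4,6 with any $s$, and for D=10 with $s\ge4$, the fields are $F^0_s$ and the gauge parameters are $F^0_{s-1}$. There are no equations.
\item[2)] For D=10, $s\le3$, the nonzero spaces have the dimensions
$$
\begin{array}{c|c|c|c|c}
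s&\cH^0&\cH^1&\cH^2&\cH^3\\ \hline
1&1&10+16&10+16&1\\
2&10+16&54+144+120+10+16&45+16+1&-\\
3&54+144+120&210+720+945+560+126+45+16&-&-
\end{array}
$$
In particular, there are no equations for $s=3$ either.
\end{itemize}

The supercharges anticommute with $d_K$ and are carried to the component fields by $\pi$ and $\iota$. By \p{hpl2} their algebra closes on solutions of $\delta\phi=0$ up to gauge transformations. So for each $s\ge3$ we have obtained a ten-dimensional gauge multiplet with finitely many fields, on which all sixteen supersymmetries close off shell.

\subsection{Superspin of the background.}

Let $p^2\ne0$. The equation $t=0$ defines a smooth quadric $Q_p\subset Q$ of dimension $n-1$. By \p{two}, the complex of bundles underlying \p{c} has a single cohomology sheaf. It lies in degree one and is a vector bundle $\mathcal F$ of rank $2^n$ on $Q_p$. As the terms of the complex have no higher cohomology, the cohomology of $d_K$ at momentum $p$ is
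\begin{equation}\label{Hp}
H^j_p=H^{j-1}(Q_p,\mathcal F).
\end{equation}

The supercharges $\partial_\mu-i(p\!\cdot\!\Gamma\,\Theta)_\mu$ act on the fibres of $\mathcal F$. They generate the Clifford algebra of the nondegenerate form $p\!\cdot\!\Gamma$ on $2n$ generators. This is the full matrix algebra of a module $\mathbb M$ of dimension $2^n$, the smallest massive multiplet. Comparing ranks, we find
$$
\mathcal F=\mathbb M\otimes\mathcal Y
$$
with a line bundle $\mathcal Y$. The little algebra $so(D-1)$ of $p$ acts on $\mathbb M$ by traceless bilinears in the supercharges, so $\mathcal Y$ is homogeneous.

To identify $\mathcal Y$, fix a point $P$ of $Q_p$. Take a boost in $so(D-1)$ that rescales $P$, normalized to have weight $1$ on the fibre of $\cO(1)$. It has weight $1/2$ on $\cS^*$ and $-1/2$ on $\cT$. If $W$ is chosen invariant under the boost, the transformation \p{anal} commutes with it. The fibre of $\mathcal F$ is then $\Lambda\cT(s)$, whose mean weight is $s-n/4$. The mean weight of $\mathbb M$ is zero. Therefore $\mathcal Y$ has the weight
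\begin{equation}\label{Y}
Y=s-\frac{D-2}{4}.
\end{equation}

For $D\ge4$ and $Y\ge0$, Bott's theorem on $Q_p$ shows that $\mathcal Y$ has only $H^0$, which is the irreducible representation with highest weight $(Y,0,\dots,0)$. For D=3 the quadric $Q_p$ is a pair of points, which give the weights $\pm Y$ of $so(2)$. The only case with $Y<0$ is D=10, $s=1$. There $\mathcal Y=\cO(-1)$ on a seven-dimensional quadric, and it has no cohomology.

Hence, for $p^2\ne0$, we have $H^j_p=0$ for $j\ne1$, and
\begin{equation}\label{spin}
H^1_p=\begin{cases}
\mathbb M\otimes(Y,0,\dots,0), & D\ge4,\ Y\ge0,\\
\mathbb M\otimes\big((Y)\oplus(-Y)\big), & D=3,\\
0, & D=10,\ s=1 .
\end{cases}
\end{equation}
So the Maxwell field in ten dimensions is the only background that $\kappa$-symmetry confines to the light cone.

For D=4, Eq.\ \p{Y} gives the superspin $s-1/2$ of the multiplets in \cite{kmt}. For D=10 the content is $128+128$ times the traceless $SO(9)$ tensor of rank $s-2$, and $s=2$ agrees with \cite{ten}. The table of subsection 3.2 provides an independent check. For $s=3$, subtracting parameters from fields, we find
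$$
210+945+126+45-54-120=720+560+16-144=9\cdot128 .
$$

\subsection{Solution in terms of a prepotential.}

Let $s\ge n/2$, and let $\Phi$ be an arbitrary superfield with values in $H^0(Q,\det\cS(s))$, of the same parity as $n$. For D=4,6,10 we have $\det\cS\cong\cO(-n/2)$, so
$$
\Phi=\Phi^{m_1\dots m_{s-n/2}}(X,\Theta)\,P_{m_1}\cdots P_{m_{s-n/2}} .
$$
For D=3 it is a symmetric spinor of rank $2s-1$. Define
$$
\Delta=D_1D_2\cdots D_n,\qquad \Delta_q=i(-1)^{q-1}D_1\cdots D_{q-1}D_{q+1}\cdots D_n ,
$$
and put
\begin{equation}\label{prep}
A_0=\Delta\Phi,\qquad A_q=\Delta_q\Phi .
\end{equation}

From \p{alg} we get $D_q\Delta=D_0\Delta_q$. This is the second equation in \p{con}. It also gives
$$
D_0(D_q\Delta_p+D_p\Delta_q)=\{D_q,D_p\}\Delta=2i\delta_{qp}D_0\Delta .
$$
Since $D_0$ is not a zero divisor among these differential operators, the first equation in \p{con} follows. Under an $O(n)$ change of the basis $v_q$ the operator $\Delta$ is multiplied by the determinant, and so is $\Phi$. Thus \p{prep} defines a solution $a_\Phi$ globally on the cone.

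Let us show that this solution is general. For $s\ge n/2$, Eq.\ \p{les} identifies $\cH^1_s$ with $F^0_s$ by taking the coefficient of $e^0$. So the part of $\Phi\mapsto\pi a_\Phi$ without space-time derivatives is induced by the bundle maps
$$
\frac{\partial}{\partial\theta^1}\cdots\frac{\partial}{\partial\theta^n}:\quad
\Lambda^{l+n}V^*\otimes\det\cS(s)\to\Lambda^l\cT(s).
$$
They are surjective and equivariant, and their source is generated by global sections. The induced map on sections therefore has a nonzero component in each irreducible summand of $\Lambda^l\cT(s)$. For given $l$ the spaces of sections of these summands are inequivalent irreducible $G$-modules (Appendix A). Hence the map is onto $F^0_s$.

Choose a right inverse of this map which respects the grading by $l$. Its composition with the full operator $\Phi\mapsto\pi a_\Phi$ is $1+N$, where $N$ raises $w$ and so is nilpotent. It follows that for any solution $a$ there is a $\Phi$ with $\pi a_\Phi=\pi a$. By \p{hpl2}, $a-a_\Phi$ is trivial.

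So, for $s\ge(D-2)/2$ every linear coupling is equivalent to \p{prep}. In D=10 the general background of spin $s\ge4$ is described, with manifest supersymmetry, by one unconstrained traceless superfield of rank $s-4$.

\subsection{Extension to all orders.}

We first prove that
\begin{equation}\label{H2}
\mbox{every $d_K$-closed two-form of spin $s\ge1$ is $d_K$-exact.}
\end{equation}
If $\cH^2_s=0$, a closed two-form $\sigma$ equals $d_Kh\sigma$ by \p{hpl2}.

For the two remaining cases we use the Ehrenpreis--Malgrange theorem (\cite{horm}, section 7.6). Let $A(p)$ and $B(p)$ be polynomial matrices such that the rows of $B$ generate all polynomial relations among the rows of $A$. Then on a convex open set the equation $A(\partial)u=f$ has a smooth solution for every smooth $f$ with $B(\partial)f=0$.

For D=10, $s=2$, we have $\cH^3_2=0$, and $H^2_p=0$ for $p^2\ne0$. So the matrix $\delta(p):\cH^1_2\to\cH^2_2$ is generically surjective. Its rows have no relations, and $\delta$ is surjective on smooth fields.

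For D=10, $s=1$, the bosonic entries of the table have $w=0,1,3,4$ and the fermionic ones have $w=3/2,5/2$. Lorentz covariance and $\delta^2=0$ then fix $\delta$, up to constant factors, to be
$$
\lambda\mapsto p_m\lambda,\qquad \phi_m\mapsto p^2\phi_m-p_m\,p\!\cdot\!\phi,\qquad
J_m\mapsto p\!\cdot\!J,\qquad \psi\mapsto p\!\cdot\!\Gamma\,\psi .
$$
None of the factors vanishes, since the complex is exact for $p^2\ne0$. The Dirac matrix has no relations. A relation $b_m(p)$ for the Maxwell matrix obeys $p^2b_m=p_m\,p\!\cdot\!b$. So $p^2$ divides $p\cdot b$, and $b_m$ is a polynomial multiple of $p_m$. The theorem applies again, and \p{H2} is proved.

Now put $\omega=d\cL$ and $\omega_0=d\cL_0$ on $\cN$. Choose a local complement $\cW$ of $K$, spanned by vector fields that are translation invariant and homogeneous in $P$. The form $\omega_0$ is nondegenerate on $\cW$. So there are unique series $\xi_a\in k_a+\ep\cW[[\ep]]$ with $\omega(\xi_a,\cW)=0$. Define
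$$
\sigma_{ab}=\omega(\xi_a,\xi_b).
$$
Then $\cL$ is admissible modulo $\ep^r$ if and only if $\sigma=O(\ep^r)$. Indeed, any frame with the required property can be recombined so as to lie in $k_a+\ep\cW[[\ep]]$, and then it differs from $\xi_a$ by $O(\ep^r)$.

Suppose that $\sigma=\ep^r\sigma_r+O(\ep^{r+1})$. The coefficient $\sigma_r$ has four properties.
\begin{itemize}
\item[a)] \emph{It is a globally defined worldline two-form.} For any other frame $\xi'_a=k_a+O(\ep)$ with $i_{\xi'_a}\omega=O(\ep^r)$,
$$
\omega(\xi'_a,\xi'_b)-\omega(\xi_a,\xi_b)=\omega(\xi'_a-\xi_a,\xi'_b)+\omega(\xi_a,\xi'_b-\xi_b)=O(\ep^{r+1}).
$$
So $\sigma_r$ does not depend on $\cW$.

\item[b)] \emph{It is closed.} In the identity $d\omega(\xi_a,\xi_b,\xi_c)=0$, decompose the brackets $[\xi_a,\xi_b]$ along the $\xi$'s and $\cW$. The $\cW$-components drop out, and every remaining term contains a factor $\sigma$. The coefficient of $\ep^r$ is $d_K\sigma_r=0$.

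\item[c)] \emph{It has the form $\sigma_r=d_Ka_r+\sigma'_r$, where $\sigma'_r$ is a differential polynomial in $\cA_1,\dots,\cA_{r-1}$.} Solving for $\xi_a$ expresses $\sigma_r$ as a finite sum of chains
$$
\pm\,d\cA_{j_1}\,\omega_0^{-1}\,d\cA_{j_2}\cdots\omega_0^{-1}\,d\cA_{j_u},\qquad j_1+\dots+j_u=r ,
$$
with the inverse taken on $\cW$. The chain with $u=1$ is $d_Ka_r$. As $\omega_0$ has degree one in $P$, a chain whose factors have the spins $s_1,\dots,s_u$ has the spin
\begin{equation}\label{add}
s=2+\sum_{i=1}^u(s_i-2).
\end{equation}

\item[d)] \emph{It contains only spins $s\ge1$.} This does not follow from \p{add} when a Maxwell field is present. The proof is given in Appendix B.
\end{itemize}

By these properties and \p{H2}, the equation $d_Ka_r=-\sigma'_r$ has a solution with finitely many spins $s\ge1$. By subsection 3.1 it is the restriction of a coupling $\cA_r$. If the lower orders are real, we may replace $\cA_r$ by its real part. With this choice $\cL$ is admissible modulo $\ep^{r+1}$, and induction on $r$ gives $\sigma=0$.

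If $\cH^2_s=0$ for all the spins that occur, we can take $a_r=-h\sigma'_r$. This is always so for D=3,4,6. For D=10 it is so when $\cA_1$ contains only spins $s\ge3$, because \p{add} then produces no lower spin. Hence:
\begin{itemize}
\item[1)] Every coupling $\cA_1$ that obeys \p{con} is the first term of an admissible series \p{L}. At each order the freedom in $\cA_r$ is exactly a solution of \p{con}.
\item[2)] For D=3,4,6, and for D=10 with spins $s\ge3$, take $a_1=\iota\phi$. Then each $\cA_r$ can be chosen to be a differential polynomial of degree $r$ in the unconstrained fields $\phi$.
\end{itemize}

\subsection{Embedding of the worldline superspace.}

For an admissible $\cL$ the worldline superspace is, order by order in $\ep$, a leaf of $\ker d\cL$. Since $dP_m$ vanishes on $K$, the above construction can be made with $B^m=0$ throughout. Let $A_m$ and $A_\mu$ now denote the whole series. Variation of $P$ along the cone gives
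\begin{equation}\label{emb}
\hat\Pi^m\equiv\Pi^m+\Pi^k\frac{\partial A_k}{\partial P_m}+d\Theta^\mu\frac{\partial A_\mu}{\partial P_m}
=\frac12\,e^{++}u^{--m},
\end{equation}
where the last equality defines the worldline einbein $e^{++}$.

So the geometrodynamical condition of \cite{bn} keeps its form in every background, with $\Pi^m$ replaced by $\hat\Pi^m$. The latter equals $\Pi^m$ for $s=1$, is a deformed supervielbein for $s=2$, and depends on the momentum for $s\ge3$.

\section{Conclusion.}

We have classified the polynomial couplings of the N=1 superparticle in D=3,4,6,10 and have shown that none of them is obstructed at higher orders. The on-shell character of the ten-dimensional Maxwell background turns out to be an isolated phenomenon: it is the one case in which the superspin $s-(D-2)/4$ would be negative. From spin three on, the ten-dimensional superparticle couples to finite multiplets of unconstrained gauge fields.

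The nonlinear backgrounds are formal series. We make no claim about their convergence, and the higher terms, being built with the operator $h$, are not manifestly supersymmetric. Couplings with higher worldline derivatives have not been considered. The backgrounds are external, and we have not constructed actions for them.

A natural next problem is the N=2 superparticle, for which the reduction to a two-term complex on the quadric is also available.

\section*{Appendix A}

Here we compute $F^j_k$ for $k\ge0$. An irreducible homogeneous bundle on a quadric is labelled by a weight $\lambda=(a;\nu)$. The number $a$ is the boost weight of the fibre, equal to $1$ for $\cO(1)$, and $\nu$ is its highest weight under the transverse rotations. Let $\varrho$ be half the sum of the positive roots.

Bott's theorem \cite{bott} states the following. If $\lambda+\varrho$ is singular, that is, orthogonal to a root, there is no cohomology. Otherwise let $y$ be the Weyl group element making $\lambda+\varrho$ dominant. Then the cohomology lies in the single degree equal to the length of $y$, and it is irreducible with highest weight $y(\lambda+\varrho)-\varrho$. For D=6,10 a weight is singular when two of its entries have the same absolute value.

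For D=3, $Q=\mathbb P^1$ and $\Lambda\cT(k)=\cO_{\mathbb P^1}(2k)\oplus\cO_{\mathbb P^1}(2k-1)$. For D=4, $Q=\mathbb P^1\times\mathbb P^1$ and $\Lambda\cT(k)$ is the sum of $\cO(k,k)$, $\cO(k-1,k)$, $\cO(k,k-1)$ and $\cO(k-1,k-1)$. None of these bundles has higher cohomology.

For D=6, $\varrho=(2,1,0)$ and $\cT=(-\frac12;\frac12,-\frac12)\otimes\mathbf 2$. The summands of $\Lambda^l\cT(k)$ have the following $\lambda+\varrho$ and R-symmetry representations:
$$
\begin{array}{ll}
l=0:\ (k+2;1,0),& l=1:\ (k+\frac32;\frac32,-\frac12)\otimes\mathbf 2,\\[3pt]
l=2:\ (k+1;2,-1)\ \mbox{and}\ (k+1;1,0)\otimes\mathbf 3,\qquad& l=3:\ (k+\frac12;\frac32,-\frac12)\otimes\mathbf 2,\\[3pt]
l=4:\ (k;1,0).&
\end{array}
$$
Each is either singular or strictly dominant, so again there is no higher cohomology.

For D=10, $\varrho=(4,3,2,1,0)$ and $\cT=(-\frac12;\frac12,\frac12,\frac12,-\frac12)$. The exterior powers of the $SO(8)$ spinor are $1,8,28,56,35+35',56,28,8,1$, and $a=k-l/2$. This gives
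$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
l&\nu&\lambda+\varrho&\mbox{singular for }k=&\mbox{exceptional for }k=\\ \hline
0&(0,0,0,0)&(k+4;3,2,1,0)&-&-\\
1&(\frac12,\frac12,\frac12,-\frac12)&(k+\frac72;\frac72,\frac52,\frac32,-\frac12)&0&-\\
2&(1,1,0,0)&(k+3;4,3,1,0)&0,1&-\\
3&(\frac32,\frac12,\frac12,\frac12)&(k+\frac52;\frac92,\frac52,\frac32,\frac12)&0,2&1\\
4&(2,0,0,0)&(k+2;5,2,1,0)&0,3&1,2\\
4&(1,1,1,1)&(k+2;4,3,2,1)&0,1,2&-\\
5&(\frac32,\frac12,\frac12,\frac12)&(k+\frac32;\frac92,\frac52,\frac32,\frac12)&0,1,3&2\\
6&(1,1,0,0)&(k+1;4,3,1,0)&0,2,3&1\\
7&(\frac12,\frac12,\frac12,-\frac12)&(k+\frac12;\frac72,\frac52,\frac32,-\frac12)&0,1,2,3&-\\
8&(0,0,0,0)&(k;3,2,1,0)&0,1,2,3&-
\end{array}
$$
For the values of $k$ not listed, $\lambda$ is dominant, and we obtain \p{F0}. In the five exceptional cases $\lambda+\varrho$ is regular but not dominant. Its first entry has to be moved past one other entry for $l=3,4,5$, and past two for $l=6$. Subtracting $\varrho$ gives \p{F1}.

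\section*{Appendix B}

Here we prove property d) of subsection 3.5.

Extend $\cL$ off the cone by means of its polynomial coefficients, and let $\Omega$ be its differential. Let $\mathcal B$ be the span of $\partial_m$ and $\partial/\partial P_m$. At $\ep=0$ the form $\Omega$ is constant and nondegenerate on $\mathcal B$, and $D_\mu$ is orthogonal to $\mathcal B$. So there are unique fields $\hat D_\mu\in D_\mu+\ep\mathcal B[[\ep]]$ orthogonal to $\mathcal B$, and they are polynomial in $P$ at each order. The same is true of the symmetric matrix
$$
R_{\mu\nu}=\Omega(\hat D_\mu,\hat D_\nu)=c\,(P\!\cdot\!\Gamma)_{\mu\nu}+\sum_{j\ge1}\ep^jR^{(j)}_{\mu\nu},\qquad c\ne0 .
$$

Take a frame on $\cN$ with $i_{\xi_a}\omega=O(\ep^r)$. At the points of the cone
$$
i_{\xi_a}\Omega=f_a\,d(P^2)+O(\ep^r),
$$
where $f_0$ is invertible and $f_q=O(\ep)$. Subtracting multiples of $\xi_0$ from $\xi_q$, we can make $f_q=0$.

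Write $\xi_q=y_q^\mu\hat D_\mu+b_q$, with $b_q\in\mathcal B$ and $y_q=v_q+O(\ep)$. Pairing with $\mathcal B$ gives $b_q=O(\ep^r)$. Pairing with $\hat D_\nu$ gives $y_q^\mu R_{\mu\nu}=O(\ep^r)$. Hence
$$
\omega(\xi_q,\xi_p)=y_q^\mu R_{\mu\nu}y_p^\nu+O(\ep^{r+1}).
$$
Now apply the argument of subsection 3.5 to the form $R$ on $V=\cS\oplus W$. It shows that the Schur complement
$$
\hat R=R_{\cS\cS}-R_{\cS W}R_{WW}^{-1}R_{W\cS}
$$
is $O(\ep^r)$, and that its coefficient of $\ep^r$ is the $e^qe^p$ component of $\sigma_r$.

Use local bases of $\cS$ and $W$ of degree zero in $P$. The coefficient of $\ep^j$ in $\hat R$ is $R^{(j)}_{\cS\cS}$ plus chains of matrices $R^{(i)}$, $i<j$, separated by the inverse of $c\,P\!\cdot\!\Gamma$ on $W$. This inverse has degree $-1$. So a chain whose factors all vanish at $P=0$ contains only terms of degree at least one.

Suppose that $R^{(i)}|_{P=0}=0$ for all $i<j$. Then the coefficient of $\ep^j$ in $\hat R$ has no terms of negative degree, and its part of degree zero is the restriction of $R^{(j)}|_{P=0}$ to $\cS$. For $j<r$ this restriction vanishes at every point of the cone. By the Fierz identity, a generic spinor $v$ belongs to $\cS$ at the null vector $P^m=v\Gamma^mv$. Therefore $R^{(j)}|_{P=0}=0$.

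By induction this holds for all $j<r$. Taking $j=r$, we conclude that the $e^qe^p$ component of $\sigma_r$ has no terms of negative degree.

The part of $\sigma_r$ with spins $s\le0$ is thus of the form $e^0e^q\chi_q$. It is closed by property b). The term without $e^0$ in its differential is $-i\,e^pe^pe^q\chi_q$, so $\chi_q=0$. This proves property d).

\end{document}
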